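\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title[Refined Betti numbers in the quadratic range]
{Refined Betti numbers of the moduli of 1-dimensional sheaves on
$\mathbb{P}^2$ in the quadratic range.}
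\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(d,\chi)$, with $d$ and $\chi$ coprime, be the moduli space of stable
1-dimensional sheaves on $\mathbb{P}^2$ of degree $d$ and Euler characteristic
$\chi$. Yuan computed its Betti numbers $b_{2N}$ for $N\leq d$, and Wang and
Yang extended this to $N\leq 3d-10$. We compute the dimension of every graded
piece of the perverse filtration on $H^{2N}(M(d,\chi))$ for
$N\leq\lceil d^2/4\rceil$. For $N<\lceil d^2/4\rceil$ the answer is a refined
higher range formula of the kind conjectured by Moreira. For every $d\geq4$
that formula fails at $N=\lceil d^2/4\rceil$, and we find the correction. The
proof starts from the refined Gopakumar--Vafa/Pandharipande--Thomas
correspondence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Motivations.}
All varieties are complex. For coprime $d\geq1$ and $\chi$, the moduli space
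$M(d,\chi)$ of stable 1-dimensional sheaves on $\p^2$ is smooth and projective
of dimension $d^2+1$, and it has no odd cohomology \cite{Mar}. The support map
$M(d,\chi)\to|\mathcal{O}_{\p^2}(d)|$ induces a perverse filtration
$P_\bullet$ on the rational cohomology. The \textbf{refined Betti numbers}, or
refined BPS invariants of local $\p^2$, are the coefficients of
\[
\Omega_d:=\sum_{i,j}\dim\gr^P_iH^{i+j}(M(d,\chi))\,q^it^j .
\]
They do not depend on $\chi$ \cite{MS}. We mostly use the variables
\[
y=qt,\qquad s=q/t .
\]
The coefficient of $y^Ns^{i-N}$ in $\Omega_d$ is $\dim\gr^P_iH^{2N}$, and at
$s=1$ we get $\sum_N b_{2N}y^N$.

As $d$ grows, $\Omega_d$ converges to
\begin{equation}\label{defH}
H:=\prod_{k\geq1}\frac1{(1-sy^k)(1-s^{-1}y^k)(1-y^{k+1})}
\end{equation}
(see \cite{KPS,PSSZ}). At $s=1$ this is the stable Poincar\'e series of the
Hilbert schemes of points on $\p^2$. Yuan \cite{Yuan} found the first
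deviations from the limit: for $d\geq5$, the Betti numbers $b_{2(d-1)}$ and
$b_{2d}$ are smaller than their stable values by $3$ and $12$. Guo and Wu
\cite{GW} gave a formula for $b_{2N}$ when $N\leq2d-11$. Wang and Yang
\cite{WY} reached $N\leq3d-10$, proving a conjecture of Guo, Wu and Moreira.

In the appendix to \cite{GW}, Moreira conjectured that for every $k$ there is
such a formula in the range $N<(k+1)(d-k-1)$, given by a sum over
Harder--Narasimhan types. He also conjectured a version refined by the
perverse filtration. The results of \cite{Yuan,GW,WY} concern $s=1$ and ranges
linear in $d$. For the refined numbers, the closed formulas valid for all $d$
that we know of stop at the stable range. Here we prove a refined formula in
the whole quadratic range, and we locate exactly where it ends.

\subsection{Results \& Applications.}
For a power series $f$ in a variable $Q$, define its \textbf{normalized
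coefficients} $f_d$ by
\begin{equation}\label{norm}
f=\sum_{d\geq0}(-1)^dy^{-\binom d2}f_d\,Q^d .
\end{equation}
Let $V$ be the series with normalized coefficients $V_0=0$ and
\[
V_e=\frac{1+s+\cdots+s^{3e-1}}{1-y}\,\Omega_e\qquad(e\geq1).
\]
Put $W:=\Exp[V]$ and $R:=W^{-1}$, where $\Exp$ is the plethystic exponential.
Then $W_a$ and $R_a$ lie in $\bz[s^{\pm1}][[y]]$ and depend only on
$\Omega_1,\dots,\Omega_a$. For instance
\[
R_0=1,\qquad R_1=-V_1,\qquad
R_2=\tfrac y2\big(V_1(y,s)^2+V_1(y^2,s^2)\big)-V_2,
\]
where $\Omega_1=1+t^2+t^4$ and $\Omega_2=1+t^2+\cdots+t^{10}$.

Let $N_d:=\lceil d^2/4\rceil$. The main theorem reads as follows.

\begin{thm}[Theorem \ref{main}]\label{intro1}
For every $d\geq1$,
\[
\Omega_d\equiv H\sum_{0\leq a<d/2}y^{a(d-a)}R_a\pmod{y^{N_d}} .
\]
The modulus is optimal for every $d\geq4$. More precisely, for $d\geq4$,
\[
\Omega_d\equiv H\sum_{0\leq a<d/2}y^{a(d-a)}R_a-y^{N_d}D_d\pmod{y^{N_d+1}},
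\]
where
\[
D_{2e}=\sum_{i=1}^{\lfloor3e/2\rfloor}s^{3e-2i},\qquad D_{2e+1}=s^{3e+1}.
\]
\end{thm}

For $d\geq5$ the terms $a=0,1$ give
\[
\Omega_d\equiv H-y^{d-1}(1+s+s^2)-y^d(1+s+s^2)(2s^{-1}+1+s)\pmod{y^{d+1}} .
\]
At $s=1$ these corrections are the numbers $3$ and $12$ of \cite{Yuan}, and
the formula shows how they are distributed among the perverse degrees. The
terms $a\leq2$ at $s=1$ cover the range of \cite{WY}.

The theorem can be inverted.

\begin{coro}[Corollary \ref{mainco}]\label{intro2}
For all $k\geq0$ and $d>k+1$,
\[
\sum_{a=0}^ky^{a(d-a)}\,W_a\,\Omega_{d-a}\equiv H\pmod{y^{(k+1)(d-k-1)}} .
\]
\end{coro}

Remark \ref{HN} rewrites the left hand side as a sum over Harder--Narasimhan
types, which is the form of Moreira's conjectures.

We deduce both statements from a linear recursion for the refined stable pair
series of local $\p^2$. Let $L$ be the series with normalized coefficients
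$L_0=0$ and $L_d=\Omega_d/\big((1-y)(1-s)\big)$, and put $Z:=\Exp[L]$.

\begin{thm}[Proposition \ref{est} and Theorem \ref{main}]\label{intro3}
For every $d\geq1$,
\[
Z_d\equiv\frac{H}{(1-y)(1-s)}\sum_{0\leq a<d/2}y^{a(d-a)}s^{3a}Z_a
\pmod{y^{N_d}} .
\]
\end{thm}

We use two substantial results from the literature. The first is the refined
GV/PT correspondence of Zhao \cite{Zh1}, together with the known evaluation of
the stable pair series of local $\mathbb{F}_1$ (Theorem \ref{input}). It
expresses $Z$ as a sum over partitions. The second is the limit (\ref{defH})
(Theorem \ref{limit}), which serves only to identify a constant.

The proof separates the first row from each partition. Summing over the length
of that row is a Gaussian transform, and the main point is that this transform
reproduces the original sum with $Q$ replaced by $s^3Q$
(Proposition \ref{key}). The tools come from gauge theory. We use the pole
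cancellation of Nekrasov's $qq$-characters \cite{Nek}. We view rows as
screening currents, as in \cite{KP}, and the computation in
Proposition \ref{key} is modelled on the commutation of screening currents
with the deformed Virasoro algebra \cite{SKAO}. The passage from
$\mathbb{F}_1$ to $\p^2$ follows the idea of \cite{IK}. Shifts of $Q$ of this
kind are expected from resurgence \cite{AMP}. For the unrefined topological
vertex, the first three terms of a similar recursion were proved in \cite{WY}.

\subsection{Notations \& Conventions.}
\begin{itemize}
\item We put $x=s^{-1}$, $\kappa=xy=t^2$ and $\Delta=(1-x)(1-y)$.
\item $\bk=\bq(x)((y))$, and $\ord$ is the order of vanishing in $y$. We write
$f\equiv g\pmod{y^N}$ if $\ord(f-g)\geq N$.
\item A bar denotes the substitution $x\mapsto x^{-1}$, $y\mapsto y^{-1}$.
\item $\binom n2=n(n-1)/2$ for every $n\in\bz$.
\item A subscript on a series in $Q$ always refers to (\ref{norm}). Thus
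\[
(fg)_d=\sum_{a=0}^dy^{a(d-a)}f_ag_{d-a}.
\]
We call $f\in\bk[[Q]]$ \textbf{tame} if $\ord f_d\geq0$ for all $d$.
\end{itemize}

\subsection{Plan of the paper.}
Section 2 fixes the notation and states the results we quote. In \S3.1 we
introduce a series $G$ of symmetric functions and express $Z$ through it. In
\S3.2 we compute its Gaussian transform, and in \S3.3 we estimate the error
terms. Section 4 contains the proof of the main theorem.

\section{Preliminaries.}

\subsection{The refined Betti numbers.}
Let $S$ be a del Pezzo surface and $\beta$ an effective class. Let $M_\beta$
be the moduli space of stable 1-dimensional sheaves of class $\beta$ and Euler
characteristic $1$. The support map $M_\beta\to|\beta|$ defines a polynomial
$\Omega_\beta(q,t)$ as above. The perverse filtration is indexed so that the
unit class has perversity $0$. By the hard Lefschetz theorems, a monomial
multiple $\widetilde\Omega_\beta$ of $\Omega_\beta$ is invariant under
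$q\mapsto q^{-1}$ and under $t\mapsto t^{-1}$. On $\p^2$,
\[
\widetilde\Omega_d=q^{-(d-1)(d-2)/2}\,t^{-d(d+3)/2}\,\Omega_d .
\]

\begin{thm}[\cite{PSSZ}, conjectured in \cite{KPS}]\label{limit}
For each $N$ we have $\Omega_d\equiv H\pmod{y^N}$ for all large $d$.
\end{thm}

\subsection{Plethystic notation and partitions.}
Let $\psi_n$ raise every variable to the $n$-th power. For $E$ of positive
order in a formal variable, $\Exp[E]=\exp\sum_{n\geq1}\psi_n(E)/n$.

For a Laurent polynomial $P=\sum m_\alpha\alpha$, with $m_\alpha\in\bz$ and
$\alpha$ running over monomials, put $\rk P=\sum m_\alpha$ and
$\det P=\prod\alpha^{m_\alpha}$. If $P$ has no constant term, put
$\Exp[P]=\prod(1-\alpha)^{-m_\alpha}$. Then
\begin{equation}\label{flip}
\Exp[P]=(-1)^{\rk P}(\det P)^{-1}\Exp[\bar P].
\end{equation}
The same product defines $\Exp$ on the elements of $\bz[x^{\pm1}][[y]]$
without constant term.

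Let $\Lambda=\bigoplus_j\Lambda_j$ be the ring of symmetric functions over
$\bk$ in an alphabet $X$. It is the polynomial ring in the power sums $p_n$,
and $h_n$ denotes the complete symmetric function. The substitutions $f[E]$
and $f[X+E]$ send $p_n$ to $\psi_n(E)$ and to $p_n+\psi_n(E)$. They do not
affect the coefficients of $f$. Call $f\in\Lambda_j$ \textbf{integral} if its
coefficients, as a polynomial in the $p_n$, have order $\geq0$. In that case
\begin{equation}\label{ordf}
\ord f[E]\geq j\cdot\ord E\qquad(E\in\bk).
\end{equation}

For a partition $\lambda$, give the $i$-th box of the $c$-th row the weight
$x^{c-1}y^{i-1}$. Let $B_\lambda$ be the sum of the weights of the boxes and
$\tau_\lambda$ their product. Put
\begin{equation}\label{defA}
A_\lambda:=1-\Delta B_\lambda
=\sum_{\alpha\text{ addable}}\alpha-\kappa\sum_{\alpha\text{ removable}}\alpha .
\end{equation}
Then $\rk A_\lambda=1$, $\det A_\lambda=1$ and
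$\ord\bar A_\lambda\geq-\lambda_1$. Define
\begin{equation}\label{defT}
T_{\lambda\mu}:=\frac{1-A_\lambda\bar A_\mu}{\bar\Delta}
=\kappa B_\lambda\bar A_\mu+\bar B_\mu .
\end{equation}
The usual formula for the tangent weights of the Hilbert scheme of points on
$\mathbb{C}^2$, in terms of the arm $a$ and the leg $l$ of a box, gives
\[
z_\lambda:=\Exp[T_{\lambda\lambda}]
=\prod_{\square\in\lambda}\frac1{(1-x^{l+1}y^{-a})(1-x^{-l}y^{a+1})} .
\]
In particular $\ord z_\lambda=\ord\tau_\lambda=\sum_c\binom{\lambda_c}2$.

\subsection{The stable pair series of local $\mathbb{F}_1$.}
Let $\mathbb{F}_1$ be the blowup of $\p^2$ at a point, with exceptional curve
$\mathsf e$ and fiber class $\mathsf f$. Define
\begin{equation}\label{nek}
\mz(u,w):=\sum_{\lambda,\mu}u^{|\lambda|+|\mu|}w^{|\mu|}\,
z_\lambda z_\mu\tau_\mu^{-2}\,\Exp\big[w(1+\kappa)T_{\lambda\mu}\big].
\end{equation}
This is Nekrasov's $K$-theoretic partition function of rank two and
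Chern--Simons level one. Indeed, with $v=\kappa w$, applying (\ref{flip}) to
$v^{-1}T_{\mu\lambda}$ turns
\[
\sum_{\lambda,\mu}\frac{(-u)^{|\lambda|+|\mu|}}{v^{|\lambda|}\tau_\lambda\tau_\mu}
\Exp\big[T_{\lambda\lambda}+T_{\mu\mu}+vT_{\lambda\mu}+v^{-1}T_{\mu\lambda}\big]
\]
into (\ref{nek}).

\begin{thm}\label{input}
We have
\[
\mz(u,w)=\Exp\Bigg[\frac t\Delta
\sum_{\substack{\beta=\beta_1\mathsf e+\beta_2\mathsf f\\ \beta_1>0,\ \beta_2\geq0}}
(-1)^{\beta^2+1}\,\widetilde\Omega_\beta\,(u/t)^{\beta_1}(t^2w)^{\beta_2}\Bigg].
\]
\end{thm}

This is a combination of known results. By the refined GV/PT correspondence
for local del Pezzo surfaces \cite{Zh1}, the right hand side is the refined
stable pair series of $K_{\mathbb{F}_1}$, divided by the contribution of the
multiples of $\mathsf f$. For a toric surface this series is computed by torus
localization and equals the Nekrasov--Okounkov index \cite{NO,CKK,Des}. For
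$\mathbb{F}_1$ the index is given by the refined topological vertex
\cite{NO,Arb,KLT}, and the vertex sum is Nekrasov's function \cite{IKV,Tak}.
These sources scale the curve variables differently. Our scaling is fixed by
the classes $\mathsf e$ and $\mathsf e+\mathsf f$ (see also
Example \ref{low}).

We need only the classes $d(\mathsf e+\mathsf f)$. Pullback identifies
$M(d,1)$ with $M_{d(\mathsf e+\mathsf f)}$, compatibly with the support maps
(\cite[Proposition 3.10]{CvGKT}, \cite[Lemma 3.1]{Zh2}). Put
\[
uw=xQ .
\]
The term of class $d(\mathsf e+\mathsf f)$ inside the brackets then becomes
\begin{equation}\label{diag}
(-1)^dy^{-\binom d2}\frac{\Omega_d}{(1-y)(1-s)}\,Q^d .
\end{equation}
So these terms add up to $L$.

\section{Some series and the estimate of their orders.}

\subsection{The series $G$.}
Define
\[
F[X]:=\sum_\lambda u^{|\lambda|}z_\lambda\Exp[XB_\lambda]=\sum_{j\geq0}F_j,
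\qquad F_j\in\Lambda_j[[u]] .
\]
Let $\xi$ be a new variable. For $f\in\prod_j\Lambda_j$ put
\[
\md f:=f\Big[X+\frac\Delta{\kappa\xi}\Big]
-\frac1{\kappa\xi}\Exp[\xi X]\,f\Big[X-\frac\Delta\xi\Big].
\]
In a given degree in $X$, each coefficient in $\xi$ is a finite sum. We call
$f$ a \textbf{solution} if $\md f$ contains no negative powers of $\xi$.

\begin{lemma}\label{loop}
Expanded at $\xi=\infty$, the expression
\[
\Big(1-\frac1{\kappa\xi}\Big)F\Big[X+\frac\Delta{\kappa\xi}\Big]
-\frac{u\,\Exp[\xi X]}{\kappa\xi\,(1-\xi^{-1})}\,F\Big[X-\frac\Delta\xi\Big]
+\frac{F[X]}{\kappa\xi}
\]
contains no negative powers of $\xi$.
\end{lemma}

\begin{proof}
Let $Y_\lambda(\xi)=\Exp[-A_\lambda/\xi]$. The first two terms are the
expansion at $\xi=\infty$ of
\[
\mathcal X(\xi):=\sum_\lambda u^{|\lambda|}z_\lambda\Exp[XB_\lambda]
\Big(Y_\lambda(\kappa\xi)-\frac{u\,\Exp[\xi X]}{\kappa\xi\,Y_\lambda(\xi)}\Big).
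\]
In each degree in $u$ and $X$ this is a rational function of $\xi$. By
(\ref{defA}), the finite nonzero poles of $Y_\lambda(\kappa\xi)$ are simple
and lie at the removable boxes of $\lambda$. Those of $Y_\lambda(\xi)^{-1}$
are simple and lie at the addable boxes.

Let $\lambda^+$ be obtained from $\lambda$ by adding a box of weight $\alpha$.
Then
\[
T_{\lambda^+\lambda^+}-T_{\lambda\lambda}
=\kappa\alpha\bar A_\lambda+(A_\lambda/\alpha-1)+(x+y-\kappa),
\]
and none of the three summands has a constant term. By (\ref{flip}),
\[
\frac{z_{\lambda^+}}{z_\lambda}
=-\frac1{\kappa\alpha}\Exp\Big[\frac{A_\lambda}{\kappa\alpha}\Big]
\Exp\Big[\frac{A_\lambda}\alpha-1\Big]\Exp[x+y-\kappa].
\]
Write $\Res$ for the residue at $\xi=\alpha$ against $d\xi/\xi$. Since
$A_{\lambda^+}=A_\lambda-\Delta\alpha$, we have
\[
\Res Y_\lambda(\xi)^{-1}=\Exp\Big[\frac{A_\lambda}\alpha-1\Big],\qquad
\Res Y_{\lambda^+}(\kappa\xi)
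=\Exp\Big[-\frac{A_\lambda}{\kappa\alpha}\Big]\Exp[\bar\kappa-\bar x-\bar y].
\]
Also $\Exp[x+y-\kappa]\Exp[\bar\kappa-\bar x-\bar y]=-1$. Hence
\[
z_{\lambda^+}\Res Y_{\lambda^+}(\kappa\xi)
=\frac{z_\lambda}{\kappa\alpha}\Res Y_\lambda(\xi)^{-1}.
\]
As $\Exp[XB_{\lambda^+}]=\Exp[XB_\lambda]\Exp[\alpha X]$, the finite nonzero
poles of $\mathcal X$ cancel in pairs.

At $\xi=0$ we have $Y_\lambda(\xi)=-\xi^{-1}(1+O(\xi))$, because
$\rk A_\lambda=1$ and $\det A_\lambda=1$. So the polar part of $\mathcal X$ at
$0$ is $-F[X]/(\kappa\xi)$. Therefore $\mathcal X+F[X]/(\kappa\xi)$ is a
polynomial in $\xi$ in each degree.
\end{proof}

\begin{prop}\label{defG}
(1) $F_j/F_0$ is a polynomial in $u$ of degree $\leq j$. Its coefficient $G_j$
of $u^j$ is integral, and $G_0=1$.

(2) $G:=\sum_jG_j$ is a solution, and every solution lies in $\bk\cdot G$.

(3) Put $\omega_\mu:=x^{|\mu|}z_\mu\tau_\mu^{-2}$. Then
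\begin{equation}\label{Zsum}
Z=\sum_\mu\omega_\mu\,Q^{|\mu|}\,G\big[x\kappa(1+\kappa)\bar A_\mu Q\big].
\end{equation}
\end{prop}

\begin{proof}
For $j\geq1$ the linear map $f\mapsto f[X+\Delta/(\kappa\xi)]-f[X]$ is
injective on $\Lambda_j$. Indeed, an element of the kernel is a polynomial in
$p_1,\dots,p_j$ that is invariant under translation by
$\big(\psi_n(\Delta/\kappa)\,\xi^{-n}\big)_{n\leq j}$ for all nonzero
$\xi\in\bk$. These vectors span $\bk^j$ and the characteristic is zero, so the
polynomial is constant.

Give $X$ and $\xi^{-1}$ degree $1$, so that $\Exp[\xi X]$ has degree $0$. The
part of degree $j$ of Lemma \ref{loop} expresses
$F_j[X+\Delta/(\kappa\xi)]-F_j[X]$ linearly in $F_0,\dots,F_{j-1}$, with
coefficients of degree $\leq1$ in $u$. By injectivity and induction, $F_j/F_0$
is a polynomial in $u$ of degree $\leq j$. Its coefficients are integral
because $\ord z_\lambda\geq0$, $\ord B_\lambda\geq0$ and $F_0=1+O(u)$. This
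proves (1).

Divide the same relation by $F_0$ and take the coefficient of $u^j$. The result
says that the part of degree $j$ of $\md G$ has no negative powers of $\xi$.
By injectivity again, a solution is determined by its component in
$\Lambda_0$. This proves (2).

By (\ref{defT}),
\[
\frac{\mz(u,w)}{F_0}=\sum_\mu(uw)^{|\mu|}z_\mu\tau_\mu^{-2}
\Exp[w(1+\kappa)\bar B_\mu]\,\frac{F[w\kappa(1+\kappa)\bar A_\mu]}{F_0}.
\]
By (1) this is a power series in $uw=xQ$ and $w$. Setting $w=0$ with $Q$ fixed
gives the right hand side of (\ref{Zsum}). This specialization commutes with
the plethystic logarithm, and $F_0$ depends only on $u$. So the plethystic
logarithm of the right hand side of (\ref{Zsum}) consists of the terms in
$(uw)^d$ of that of $\mz$. By Theorem \ref{input} and (\ref{diag}), it is $L$.
\end{proof}

\begin{example}\label{low}
Solving the first equations gives $G_1=h_1[X]/\Delta$ and
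$G_2=h_2[X/\Delta]-h_2[X]/\Delta$. Then (\ref{Zsum}) gives
$\Omega_1=1+\kappa+\kappa^2$ and $\Omega_2=1+\kappa+\cdots+\kappa^5$. This
agrees with $M(1,1)\cong\p^2$ and $M(2,1)\cong\p^5$.
\end{example}

\subsection{A Gaussian transform.}
Consider Laurent series $\sum_{i\geq i_0}a_i\zeta^i$ over $\bk$ for which
$\ord a_i$ is bounded below by a linear function of $i$. On these we define
\[
\Gamma\Big(\sum_ia_i\zeta^i\Big):=\sum_i(-1)^iy^{i(i+1)/2}a_i\in\bk .
\]
Checking on monomials, we see that
\begin{equation}\label{parts}
\Gamma\big(\Psi(y\zeta)+y^{-1}\zeta\,\Psi(\zeta)\big)=0
\end{equation}
for every such series $\Psi$. Put
\[
C:=(1+\kappa)(1-s),\qquad
E(\zeta):=\Exp\Big[-\frac X{(1-y)\zeta}\Big],\qquad
\Phi:=E(\zeta)\,G\big[x^2(X+C\zeta)\big].
\]
Since the $G_j$ are integral, $\Gamma$ can be applied to $\Phi$ in each degree
in $X$.

\begin{prop}\label{key}
We have $\Gamma(\Phi)=c_1G$ for some $c_1\in\bk$ with $c_1\equiv1\pmod y$.
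\end{prop}

\begin{proof}
The part of $\Gamma(\Phi)$ of degree $0$ in $X$ is
$c_1:=\sum_{i\geq0}(-1)^iy^{i(i+1)/2}G_i[x^2C]$, and $c_1\equiv1\pmod y$ by
(\ref{ordf}). By Proposition \ref{defG} (2), it remains to show that
$\Gamma(\Phi)$ is a solution.

Let $\rho=(\xi\zeta)^{-1}$ and
\begin{align*}
P_+&:=G\Big[x^2\Big(X+C\zeta+\frac\Delta{\kappa\xi}\Big)\Big],&
f(\rho)&:=\frac{1-\rho/\kappa}{1-\rho/y},\\
P_-&:=\frac{\Exp[\xi X]}{\kappa\xi}\,
G\Big[x^2\Big(X+C\zeta-\frac\Delta\xi\Big)\Big],&
g(\rho)&:=\frac{1-x\rho}{1-\rho}.
\end{align*}
Give $X$, $\zeta$ and $\xi^{-1}$ degree $1$. For a fixed total degree and a
fixed degree in $X$, the series $P_\pm$ and $E(\zeta)$ have finitely many
terms. So they can be multiplied by any two-sided series in $\rho$.

Let superscripts $0$ and $\infty$ denote expansion at $\rho=0$ and at
$\rho=\infty$. The two shifts of $X$ in $\md$ multiply $E(\zeta)$ by $f^0$ and
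by $g^0$ respectively. Hence
\[
\md\Phi=E(\zeta)\,(f^0P_+-g^0P_-).
\]
Now substitute $x^2(X+C\zeta)$ for $X$ and $x^{-2}\xi$ for $\xi$ in $\md G$.
This shows that $P_+-x^2\Exp[C/\rho]P_-$ has no negative powers of $\xi$.
Since $C=1+\kappa-s-y$,
\[
x^2\Exp[C/\rho]=\Big(x^2\,\frac{(\rho-s)(\rho-y)}{(\rho-1)(\rho-\kappa)}\Big)^\infty
=\frac{g^\infty}{f^\infty}.
\]
As $f^\infty$ is a power series in $\xi\zeta$, the series
$f^\infty P_+-g^\infty P_-$ has no negative powers of $\xi$ either.

Let $\boldsymbol\delta(\rho)=\sum_{n\in\bz}\rho^n$. Then
$f^0-f^\infty=(1-s)\boldsymbol\delta(\rho/y)$ and
$g^0-g^\infty=(1-x)\boldsymbol\delta(\rho)$. So in negative powers of $\xi$
the series $\md\Phi$ agrees with
\begin{equation}\label{deltas}
E(\zeta)\big((1-s)\boldsymbol\delta(\rho/y)P_+-(1-x)\boldsymbol\delta(\rho)P_-\big).
\end{equation}
We may put $\xi^{-1}=y\zeta$ in $P_+$ and $\xi^{-1}=\zeta$ in $P_-$. We have
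\begin{gather*}
C+\Delta/x=y(1-s)(1+x),\qquad C-\Delta=(1-s)(1+x),\\
E(\zeta)\Exp[X/\zeta]=E(\zeta/y).
\end{gather*}
Therefore (\ref{deltas}) equals
$(1-s)\big(\Psi(y\zeta)+y^{-1}\zeta\,\Psi(\zeta)\big)$, where
\[
\Psi(\zeta):=\boldsymbol\delta\Big(\frac1{\xi\zeta}\Big)\,E(\zeta/y)\,
G\big[x^2\big(X+(1-s)(1+x)\zeta\big)\big].
\]
For a fixed power of $\xi$ and a fixed degree in $X$, $\Psi$ is a Laurent
series in $\zeta$ whose coefficients have order bounded below. So $\Gamma$
kills (\ref{deltas}) by (\ref{parts}). Since
$\md\Gamma(\Phi)=\Gamma(\md\Phi)$, we conclude that $\Gamma(\Phi)$ is a
solution.
\end{proof}

\subsection{The order estimate.}
We write a partition as $\mu=(n,\nu)$, where $n=\mu_1$ and $\nu$ consists of
the remaining rows. The empty partition is $(0,\emptyset)$.

\begin{lemma}\label{row}
For $\mu=(n,\nu)$ we have $A_\mu=(1-x)y^n+xA_\nu$ and
\[
\omega_\mu=(-1)^ny^{-\binom n2}s^{3|\nu|}\,\omega_\nu\,
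\Exp\Big[(y+s)\frac{1-y^n\bar A_\nu}{1-y}\Big].
\]
\end{lemma}

\begin{proof}
The first formula follows from $B_\mu=1+y+\cdots+y^{n-1}+xB_\nu$. Inserting it
in (\ref{defT}) gives $T_{\mu\mu}-T_{\nu\nu}=yP+x\bar P$, where
\[
P=\frac{1-y^n\bar A_\nu}{1-y}=1+y+\cdots+y^{n-1}-y^{n-1}(1-s)\bar B_\nu .
\]
Since $n\geq\nu_1$, we have $P\in\bz[s,y]$. Moreover $\rk P=n$ and
$\det P=y^{\binom n2}s^{|\nu|}$. By (\ref{flip}),
\[
\Exp[x\bar P]=(-1)^ns^{n+|\nu|}y^{\binom n2}\Exp[sP].
\]
The lemma follows, because $\tau_\mu=y^{\binom n2}x^{|\nu|}\tau_\nu$.
\end{proof}

Put $c_0:=\Exp[(y+s)/(1-y)]$. Then $c_0\equiv(1-s)^{-1}\pmod y$.

\begin{prop}\label{est}
The series $Z$ is tame. For $d\geq1$ the difference
\[
\mathcal E_d:=Z_d-c_0c_1\sum_{0\leq a<d/2}y^{a(d-a)}s^{3a}Z_a
\]
has order $\geq N_d$. For $d\geq4$ the coefficient of $y^{N_d}$ in
$\mathcal E_d$ is
\[
\frac{s^{3e}}{(1-s)(1-s^2)}\quad\text{if }d=2e,\qquad\qquad
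-\frac{s^{3e+1}}{1-s}\quad\text{if }d=2e+1 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: expansion.} By (\ref{Zsum}), $Z_d$ is the sum of the terms
\[
S(\mu,j):=(-1)^dy^{\binom d2}\omega_\mu\,G_j\big[x\kappa(1+\kappa)\bar A_\mu\big],
\qquad|\mu|+j=d .
\]
Let $X_\nu=s^2\kappa(1+\kappa)\bar A_\nu$ and $\zeta_n=y^{1-n}$. For
$\mu=(n,\nu)$ we have
\begin{equation}\label{subst}
x\kappa(1+\kappa)\bar A_\mu=x^2(X_\nu+C\zeta_n),\qquad
(y+s)y^n\bar A_\nu=X_\nu/\zeta_n .
\end{equation}

Let $G_{j_1,j_2}[X',X'']$ be the part of bidegree $(j_1,j_2)$ of $G[X'+X'']$.
An \textbf{index} is a tuple $\iota=(\nu,n,j_1,j_2,k)$ with $\nu$ a partition,
$j_1,j_2,k\geq0$, $n\in\bz$ and $|\nu|+n+j_1+j_2=d$. We do not require
$n\geq\nu_1$. Put
\[
I(\iota):=(-1)^{d+n}y^{\binom d2-\binom n2}c_0\,s^{3|\nu|}\omega_\nu\,
h_k\Big[-\frac{X_\nu}{(1-y)\zeta_n}\Big]\,
G_{j_1,j_2}\big[x^2C\zeta_n,\,x^2X_\nu\big],
\]
and
\[
\delta=n-\nu_1,\qquad j=j_1+j_2,\qquad p=j_2+k,\qquad a(\iota)=|\nu|+p .
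\]
If $\delta>0$, then $\ord(X_\nu/\zeta_n)>0$. In this case Lemma \ref{row} and
(\ref{subst}) show that $S((n,\nu),j)$ is the convergent sum of all $I(\iota)$
with the given $\nu$, $n$ and $j$.

Now fix $a<d/2$ and sum over all indices with $a(\iota)=a$. Such an index
selects a term of $\Phi$ of degree $p=a-|\nu|$ in $X$ and degree $i=j_1-k$ in
$\zeta$. We have $n=d-a-i$, and therefore
\[
(-1)^ny^{-\binom n2}\zeta_n^i=(-1)^{d-a}y^{-\binom{d-a}2}\,\Gamma(\zeta^i).
\]
So the sum converges. By Proposition \ref{key} and (\ref{Zsum}), it equals
\[
(-1)^ay^{\binom d2-\binom{d-a}2}c_0c_1
\sum_\nu s^{3|\nu|}\omega_\nu G_{a-|\nu|}[X_\nu]
=c_0c_1\,y^{a(d-a)}s^{3a}Z_a .
\]
It follows that $\mathcal E_d$ is the sum of the following terms:
\begin{itemize}
\item[(A)] $S((n,\nu),j)$ with $\delta=0$;
\item[(B)] $I(\iota)$ with $\delta>0$ and $a(\iota)\geq d/2$;
\item[(C)] $-I(\iota)$ with $\delta\leq0$ and $a(\iota)<d/2$.
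\end{itemize}

\emph{Step 2: orders.} Let $\sigma=\sum_{c<c'}\nu_c\nu_{c'}$. Then
$\ord\omega_\nu=\sigma-\binom{|\nu|}2$ and $\ord X_\nu\geq1-\nu_1$. By
(\ref{ordf}),
\begin{align*}
\ord I(\iota)&\geq\binom d2-\binom n2-\binom{|\nu|}2+\sigma
+k\delta+j_1(1-n)+j_2(1-\nu_1)\\
&=|\nu|(d-|\nu|)+\sigma+\binom{j+1}2+p\delta .
\end{align*}
In the same way every $S((n,\nu),j)$ satisfies this bound without the term
$p\delta$. In particular $Z$ is tame.

Put $m=d/2-|\nu|$ and $r=|\nu|-\nu_1\geq0$, so that
\begin{equation}\label{twom}
2m=\delta+j-r .
\end{equation}
Every term of type (A), (B) or (C) has order at least $d^2/4+\varepsilon$,
where
\[
\varepsilon:=\sigma+\binom{j+1}2+p\delta-m^2
\]
and we take $p=0$ in type (A).

Suppose $m\geq0$. Since $a(\iota)-d/2=p-m$, we have $\delta(p-m)\geq0$ in all
three types. By (\ref{twom}),
\begin{equation}\label{eps1}
\varepsilon=\sigma+mr+\delta(p-m)+\tfrac12\big(m^2+(m-j)^2+j\big)\geq0 .
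\end{equation}

Suppose $m<0$. Then type (C) does not occur, so $\delta\geq0$. By (\ref{twom})
we get $0<-m\leq r/2$. Also $2\sigma=|\nu|^2-\sum_c\nu_c^2\geq|\nu|r$. Hence
\begin{equation}\label{eps2}
\varepsilon\geq\frac{|\nu|r}2-\frac{r^2}4=\frac{r(|\nu|+\nu_1)}4>0 .
\end{equation}
Orders are integers, so $\ord\mathcal E_d\geq N_d$.

\emph{Step 3: the leading coefficient.} Let $d\geq4$. Only terms with
$\varepsilon\leq3/4$ can contribute to $y^{N_d}$. If $m<0$, then $|\nu|\geq3$
and (\ref{eps2}) gives $\varepsilon\geq1$. So $m\geq0$, and (\ref{eps1})
forces $\sigma=0$, hence $r=0$. It also forces $(m,j)=(0,0)$ if $d=2e$, and
$(m,j)=(\frac12,0)$ or $(\frac12,1)$ if $d=2e+1$. In each case $\nu=(e)$. By
Lemma \ref{row},
\[
\omega_{(e)}=\frac{(-1)^ey^{-\binom e2}}{1-s}\big(1+O(y)\big),\qquad
\omega_{(e,e)}=\frac{s^{3e}y^{-2\binom e2}}{(1-s)(1-s^2)}\big(1+O(y)\big),
\]
and $\bar A_{(e)}=(1-s)y^{-e}+s$, $\bar A_{(e,e)}=(1-s^2)y^{-e}+s^2$.

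If $d=2e$, then $\delta=0$ and $a(\iota)\geq d/2$. The only term is
$S((e,e),0)$, and it has the stated leading coefficient.

Let $d=2e+1$. If $j=1$, then $\delta=0$, and there are two terms. They are
$S((e,e),1)$ and $-I(\iota)$ with $\iota=((e),e,1,0,0)$. Since
$G_1=h_1/\Delta$, both $S((e,e),1)$ and $I(\iota)$ have leading coefficient
$-x^2s^{3e}/\big((1-x)(1-s)\big)$. So they cancel at this order. If $j=0$,
then $\delta=1$ and the term has type (B). Now (\ref{eps1}) forces $p=k=1$,
and the leading coefficient is
\[
\frac1{1-s}\cdot\frac{s^{3e}}{1-s}\cdot\big(-s(1-s)\big)
=-\frac{s^{3e+1}}{1-s}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem.}
It remains to take the plethystic logarithm without losing precision.

\begin{lemma}\label{comp}
Let $d=d_1+\cdots+d_r$ with integers $0<d_i\leq d/2$. Then
$\sum_{i<j}d_id_j\geq N_d$. The inequality is strict if $d\geq4$ and $r\geq3$.
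\end{lemma}

\begin{proof}
We have $2\sum_{i<j}d_id_j=d^2-\sum d_i^2\geq d^2/2$. Let $d\geq4$, $r\geq3$
and $e=\lfloor d/2\rfloor\geq2$. By convexity, $\sum d_i^2$ is largest for
$(e,e-1,1)$ if $d$ is even and for $(e,e,1)$ if $d$ is odd. There
$\sum_{i<j}d_id_j$ equals $e^2+e-1>e^2$ and $e^2+2e>e^2+e+1$ respectively.
\end{proof}

For a tame series $g$ and $d\geq1$, write
\[
\langle g\rangle_d:=\sum_{0\leq a<d/2}y^{a(d-a)}g_a .
\]

\begin{lemma}\label{conv}
Let $f$, $g$, $U$ be tame with $U_0=1$. Suppose that
$f_d\equiv\langle g\rangle_d\pmod{y^{N_d}}$ for all $d\geq1$. Then
\[
\sum_{0\leq a<d/2}y^{a(d-a)}U_af_{d-a}-\langle Ug\rangle_d
\equiv f_d-\langle g\rangle_d
\]
modulo $y^{N_d}$ for all $d\geq1$, and modulo $y^{N_d+1}$ for $d\geq4$.
\end{lemma}

\begin{proof}
The terms on the left that contain $U_0$ give the right hand side. For
$1\leq a<d/2$, replace $f_{d-a}$ by $\langle g\rangle_{d-a}$. The error has
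order at least
\[
a(d-a)+\frac{(d-a)^2}4=\frac{d^2}4+\frac{a(2d-3a)}4 .
\]
This exceeds $d^2/4$, and it is at least $d^2/4+5/4>N_d$ if $d\geq4$.

After the replacement we have the terms $y^{aa'+aa''+a'a''}U_ag_{a'}$ with
$a+a'+a''=d$ and $0\leq a'<a''$. Those with $a+a'<d/2$ are exactly the terms
of $\langle Ug\rangle_d$ with $a\geq1$. In the others, $a$, $a'$ and $a''$ are
all positive and at most $d/2$, so Lemma \ref{comp} applies.
\end{proof}

\begin{thm}\label{main}
We have $(1-y)(1-s)c_0c_1=H$. Moreover
\begin{align*}
\Omega_d&\equiv H\langle R\rangle_d\pmod{y^{N_d}}&&\text{for }d\geq1,\\
\Omega_d&\equiv H\langle R\rangle_d-y^{N_d}D_d\pmod{y^{N_d+1}}&&\text{for }d\geq4 .
\end{align*}
\end{thm}

\begin{proof}
By definition $V(Q)=L(Q)-L(s^3Q)$. Hence
\[
R(Q)=Z(s^3Q)/Z(Q).
\]
In particular $R$ and $W$ are tame. Expanding the ordinary logarithm gives
\[
(\log Z)_d=\sum_{r\geq1}\frac{(-1)^{r-1}}r
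\sum_{\substack{d_1+\cdots+d_r=d\\ d_i>0}}
y^{\sum_{i<j}d_id_j}Z_{d_1}\cdots Z_{d_r}.
\]
At most one $d_i$ exceeds $d/2$. The terms in which one does add up to
\[
\sum_{0\leq a<d/2}y^{a(d-a)}(Z^{-1})_aZ_{d-a}.
\]
Apply Proposition \ref{est} and Lemma \ref{conv} with $f=Z$,
$g=c_0c_1Z(s^3Q)$ and $U=Z^{-1}$. This sum is then congruent to
$c_0c_1\langle R\rangle_d+\mathcal E_d$ modulo $y^{N_d}$, and modulo
$y^{N_d+1}$ if $d\geq4$. By Lemma \ref{comp}, the other terms have order
$\geq N_d$. For $d\geq4$ they have order $>N_d$, except for
$-\frac12y^{e^2}Z_e^2$ when $d=2e$.

On the other hand $\log Z=\sum_k\psi_k(L)/k$, so
\[
(\log Z)_d=\sum_{k\mid d}\frac{(-1)^{d+d/k}}k\,
y^{\frac{d^2}2\left(1-\frac1k\right)}\,\psi_k(L_{d/k}).
\]
The terms with $k\geq2$ have order $\geq N_d$. For $d\geq4$, those with
$k\geq3$ have order $\geq d^2/3>N_d$.

Comparing the two expressions gives
$L_d\equiv c_0c_1\langle R\rangle_d\pmod{y^{N_d}}$. Thus
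\[
\Omega_d\equiv(1-y)(1-s)c_0c_1\langle R\rangle_d\pmod{y^{N_d}} .
\]
As $d\to\infty$ we have $\langle R\rangle_d\to1$. So Theorem \ref{limit} shows
that $(1-y)(1-s)c_0c_1=H$, and the first congruence follows.

Let $d\geq4$. We compute the coefficient of $y^{N_d}$ in
$\Omega_d-H\langle R\rangle_d$. If $d=2e+1$, only $\mathcal E_d$ contributes,
and Proposition \ref{est} gives $-s^{3e+1}=-D_d$. If $d=2e$, we use
$Z_e\equiv L_e\equiv(1-s)^{-1}\pmod y$. The contributions of $\mathcal E_d$,
of $Z_e^2$ and of $k=2$ give
\[
(1-s)\Big(\frac{s^{3e}}{(1-s)(1-s^2)}-\frac1{2(1-s)^2}
-\frac{(-1)^e}{2(1-s^2)}\Big).
\]
This equals $(s^{3e}-1)/(1-s^2)$ for even $e$ and $(s^{3e}-s)/(1-s^2)$ for odd
$e$. In both cases it is $-D_d$.
\end{proof}

\begin{coro}\label{mainco}
For every $d\geq1$,
\[
\sum_{0\leq a<d/2}y^{a(d-a)}W_a\Omega_{d-a}\equiv H\pmod{y^{N_d}} .
\]
If $k\geq0$ and $d>k+1$, the same sum taken over $0\leq a\leq k$ is congruent
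to $H$ modulo $y^{(k+1)(d-k-1)}$.
\end{coro}

\begin{proof}
The first statement is Lemma \ref{conv} with $f_d=\Omega_d$, $g=HR$ and $U=W$.
For the second, note that $(k+1)(d-k-1)\leq N_d$. A value of $a$ that occurs
in only one of the two sums lies between $k+1$ and $d/2$. Hence it satisfies
$a(d-a)\geq(k+1)(d-k-1)$.
\end{proof}

\begin{rem}\label{HN}
For a rational number $\theta$, define series $P_{e,\chi}$ with
$\chi/e=\theta$ by
\[
1+\sum_{\chi/e=\theta}(-1)^ey^{-\binom e2}P_{e,\chi}Q^e
=\Exp\Big[\sum_{\chi/e=\theta}(-1)^ey^{-\binom e2}\frac{\Omega_e}{1-y}Q^e\Big].
\]
At $s=1$ this is the BPS integrality formula, so $P_{e,\chi}$ refines the
Poincar\'e series of the stack of semistable sheaves of type $(e,\chi)$ (see
\cite{KLMP}). Write $1+s+\cdots+s^{3e-1}=\sum_{0\leq\chi/e<3}s^\chi$ and
factor $W$ by slopes. Corollary \ref{mainco} becomes
\[
\sum y^{\sum_{0\leq i<j\leq r}d_id_j}\,s^{\chi_1+\cdots+\chi_r}\,
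\Omega_{d_0}\prod_{i=1}^rP_{d_i,\chi_i}\equiv H\pmod{y^{(k+1)(d-k-1)}} .
\]
The sum runs over $r\geq0$ and all Harder--Narasimhan types with
\[
0\leq\frac{\chi_1}{d_1}<\cdots<\frac{\chi_r}{d_r}<3,\qquad
d_1+\cdots+d_r\leq k,
\]
and $d_0=d-d_1-\cdots-d_r$.
\end{rem}

\begin{example}
We compare the last coefficient covered by Theorem \ref{main} with known
values. For $d=4$ we have $N_4=4$ and $D_4=1+s^2+s^4$. The theorem says that
the coefficient of $y^4$ in $\Omega_4$ is
\[
s^{-4}+s^{-3}+4s^{-2}+3s^{-1}+3+s+s^2,
\]
in agreement with \cite{CKK,KPS}. At $s=1$ the correction $D_d$ is
$\lfloor3d/4\rfloor$ for even $d$ and $1$ for odd $d$. We get
\[
b_{14}(M(5,\chi))=88-1=87,\qquad b_{18}(M(6,\chi))=405-4=401,
\]
in agreement with the tables of \cite{GW}.
\end{example}

\begin{rem}
The exponents $(i,j)$ of $\Omega_d$ lie in the rectangle
$[0,(d-1)(d-2)]\times[0,d(d+3)]$. By the two Lefschetz symmetries,
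Theorem \ref{main} determines the coefficients in a triangle at each of the
four corners. For large $d$ these triangles fill about half of the rectangle.
The remaining coefficients can be computed from the finite sums in
(\ref{Zsum}), but we do not give a formula of the above type for them.
\end{rem}

\end{document}
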